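\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newtheorem{Corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title[Optimal expansion of shifted product sets]{Optimal expansion of shifted product sets and polynomial products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $s \geq 2$ and $\varepsilon>0$ there is some $m \in \mathbb{N}$ such that every finite set $A \subseteq \Z$ satisfies
\[ |(A+1)^{(s)}| + \dots + |(A+m)^{(s)}| \gg_{s,\varepsilon} |A|^{s-\varepsilon}. \]
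More generally, once boundedly many members are removed from a finite family of pairwise coprime polynomials of bounded degree, every product $\varphi_1(A) \cdots \varphi_s(A)$ formed from the others has this exponent. The exponent $s$ is best possible. We also show that any $s$ pairwise coprime polynomials of degree at most $d$ satisfy
\[ |\varphi_1(A) \cdots \varphi_s(A)| \gg |A|^{c_d s/\log s}. \]
For such polynomials, this replaces the exponent $\log s/\log\log s$ in a theorem of Mudgal by an almost linear one.
\end{abstract}

\maketitle

\section{Introduction}

The sum-product phenomenon is the principle that multiplicative structure in a set of integers is incompatible with addition. To measure this, for $s \in \mathbb{N}$ and a finite set $A \subseteq \Q$, one writes
\[ sA = \{a_1 + \dots + a_s \mid a_i \in A\} \quad \text{and} \quad A^{(s)} = \{a_1 \cdots a_s \mid a_i \in A\}. \]
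The guiding problem is due to Erd\H{o}s and Szemer\'edi \cite{ES}.

\begin{Conjecture} \label{esc}
Let $s \in \mathbb{N}$ and $\varepsilon>0$. Then every finite set $A \subseteq \Z$ satisfies $|sA| + |A^{(s)}| \gg_{s,\varepsilon} |A|^{s-\varepsilon}$.
\end{Conjecture}

Bourgain and Chang \cite{BC} proved such a bound with an exponent tending to infinity with $s$, and P\'alv\"olgyi and Zhelezov \cite{PZ} obtained an exponent of order $\log s/\log\log s$. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} recently showed that no larger order of growth is possible for sets of real numbers.

A second form of the principle says that translation destroys multiplicative structure. Hanson, Roche-Newton and Zhelezov \cite{HRZ} proved that $|A^{(s)}| + |(A+u)^{(s)}|$ has an unbounded exponent whenever $u \neq 0$. Mudgal \cite{Mu} improved their bound and extended it to polynomials, showing that
\begin{equation} \label{mud}
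|A^{(s)}| + |\varphi_1(A) \cdots \varphi_s(A)| \gg_{s,d} |A|^{c_d \log s/\log\log s}
\end{equation}
whenever $\varphi_i \in \Z[x]$ satisfy $1 \leq \deg \varphi_i \leq d$ and $\varphi_i(0) \neq 0$. Unbounded expansion has since been established for one-dimensional algebraic groups by Harrison, Mudgal and Schmidt \cite{HMS}. The exponent in \eqref{mud} is exponentially smaller than the trivial upper bound $s$, which is the value suggested by Conjecture \ref{esc}.

The purpose of this paper is to reach the exponent $s$. We do so for every set of integers, at the price of discarding a bounded number of polynomials.

\begin{theorem} \label{main}
Let $d \geq 1$ and $s \geq 2$ be integers and let $0<\varepsilon \leq 1/2$. There exists
\[ m \leq d^3 (s/\varepsilon)^{O(1/\varepsilon)} \]
with the following property. Let $A \subseteq \Z$ be finite. Let $\mathcal{F} \subseteq \Z[x]$ be a family of non-constant polynomials of degree at most $d$, no two of which have a common complex root, and whose coefficients have absolute value at most $T$. Then, for any $\tau>0$, there is a set $\mathcal{E} \subseteq \mathcal{F}$ with $|\mathcal{E}| \leq m$ such that
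\begin{equation} \label{goal}
|\varphi_1(A) \cdots \varphi_s(A)| \gg_{d,s,\varepsilon,\tau} T^{-\tau} |A|^{(1-\varepsilon)s}
\end{equation}
for all $\varphi_1, \dots, \varphi_s \in \mathcal{F} \setminus \mathcal{E}$, not necessarily distinct.
\end{theorem}

The number $m$ depends neither on $A$ nor on $\mathcal{F}$. The set $A = \{2,4,\dots,2^N\}$ shows that exceptions do occur, and together with the polynomials $x, 2x, 3x, \dots$ it shows that some coprimality hypothesis is needed. Taking $\mathcal{F}$ to consist of polynomials $x+u$ gives the following.

\begin{Corollary} \label{shift}
Let $s \geq 2$, let $\varepsilon>0$ and let $A \subseteq \Z$ be finite. Then all but $O_{s,\varepsilon}(1)$ of the integers $u$ with $|u| \leq |A|^{100}$ satisfy
\[ |(A+u)^{(s)}| \gg_{s,\varepsilon} |A|^{s-\varepsilon}. \]
Moreover, there is an absolute constant $C$ such that
\[ \max_{1 \leq u \leq s^C} |(A+u)^{(s)}| \gg_s |A|^{0.99 s}. \]
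\end{Corollary}

In particular, the inequality in Conjecture \ref{esc} holds for all but boundedly many of the translates $A+u$ with $|u| \leq |A|^{100}$, and the product set alone accounts for it. Nearly optimal bounds for most choices of a base point also appear in the weak pinned distance theorem \cite{Op}. There the base point ranges over the set itself, whereas here it can be taken from a bounded list fixed in advance.

When the $s$ polynomials in the product are themselves pairwise coprime, we obtain an almost linear exponent with no exceptions.

\begin{theorem} \label{unlike}
There is an absolute constant $c>0$ such that the following holds. Let $s \geq 2$, and let $\varphi_1, \dots, \varphi_s \in \Z[x]$ be non-constant polynomials of degree at most $d$, no two of which have a common complex root. Then every finite set $A \subseteq \Z$ satisfies
\[ |\varphi_1(A) \cdots \varphi_s(A)| \gg_{\varphi_1, \dots, \varphi_s} |A|^{cs/(d^7 \log s)}. \]
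\end{theorem}

For example,
\[ |(A+1)(A+2) \cdots (A+s)| \gg_s |A|^{cs/\log s}. \]
For such tuples, Theorem \ref{unlike} gives an exponential improvement on the exponent in \eqref{mud} and removes the term $|A^{(s)}|$.

These results have definite limits. We do not prove Conjecture \ref{esc}, nor the bound $|A|^{s-\varepsilon}$ for two prescribed shifts. We also do not obtain the energy estimates from which \eqref{mud} is deduced in \cite{Mu}, and unlike \eqref{mud}, our bounds depend on the size of the coefficients.

We now outline the paper. In \S2 we state a version of Theorem \ref{main} for rational functions and sets of rationals. For the proofs, we choose $x_1, \dots, x_s$ at random from dense subsets of $A$ and try to recover the factors from the product $\varphi_1(x_1) \cdots \varphi_s(x_s)$. Call a prime power \emph{popular} for $\varphi$ if it divides a fixed proportion of the values $\varphi(a)$; a related division of primes is used in \cite{HRSZ}. In \S3 we show that rare prime powers can be assigned to the correct factor at a small cost in entropy. Each factor is therefore known up to a rational number whose height is controlled by the popular prime powers. The model for this step is Gilmer's entropy inequality for unions of sparse random sets \cite{Gi}. To handle unbounded valuations, we combine it with random pinning, as in \cite{Mo, RT}.

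In \S4 we show that the remaining ambiguity is usually harmless. If $\varphi_i(x)/\varphi_i(x')$ has small height, then $x$ and $x'$ cannot be congruent modulo many prime powers that are popular for the \emph{other} polynomials. The Cauchy--Schwarz inequality forces many such congruences, and this is contradictory unless $\varphi_i$ carries an unusually large share of the popular prime powers. This is a gap principle in the spirit of Mumford \cite{Mum} and Lenstra \cite{Le}. We combine the two steps in \S5, and we prove Theorem \ref{unlike} in \S6.

\medskip

\textbf{Notation.} Subscripts in the symbols $\ll$, $\gg$ and $O$ list the parameters on which the implied constant may depend. Logarithms are natural. The letter $p$ denotes a prime and $\nu_p$ the $p$-adic valuation. We put $\cV = \bigoplus_p \Z$ and $\|y\| = \sum_p |y_p| \log p$ for $y \in \cV$. For $x \in \Q \setminus \{0\}$ we write $\nu(x) = (\nu_p(x))_p \in \cV$, so that $\|\nu(a/b)\| = \log|ab|$ for coprime $a,b$. We write $H$ for Shannon entropy and $I$ for mutual information, and we use their standard properties \cite[Chapter 2]{CT} freely.

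\section{Further applications}

Polynomials have a common pole at infinity, and integrality is used only to make this pole invisible to the primes. When there is no common pole, our argument applies to sets of rationals. For $f \in \Q(x)$, we let $f(A)$ be the set of finite values of $f$ on $A$.

\begin{theorem} \label{rat}
Let $d,s,\varepsilon,m$ be as in Theorem \ref{main}, and let $A \subseteq \Q$ be finite with $|A|>d$. Let $\mathcal{F}$ be a family of non-constant rational functions, each a quotient of two coprime polynomials in $\Z[x]$ of degree at most $d$ with coefficients of absolute value at most $T$. Suppose that no point of $\mathbb{C} \cup \{\infty\}$ is a zero or pole of two different members of $\mathcal{F}$. Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

This gives a linear exponent for translates of rational sets.

\begin{Corollary}
Let $s \geq 2$ and $0<\varepsilon \leq 1/2$. There exists $m' \leq (s/\varepsilon)^{O(1/\varepsilon)}$ such that every finite set $A \subseteq \Q$ satisfies
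\[ \max_{1 \leq u \leq m'} |(A+u)^{(s)}| \gg_{s,\varepsilon} |A|^{(1-\varepsilon)s/2}. \]
\end{Corollary}

\begin{proof}
We may assume that $|A|>1$. Apply Theorem \ref{rat} to the functions $f_j(x) = (x+2j-1)/(x+2j)$ with $1 \leq j \leq m+1$. For some $j$ we get
\[ |A|^{(1-\varepsilon)s} \ll_{s,\varepsilon} |f_j(A)^{(s)}| \leq |(A+2j-1)^{(s)}| \, |(A+2j)^{(s)}|. \qedhere \]
\end{proof}

\section{Entropy estimates for sums with sparse noise}

The variables $Y$ and $Z$ in this section take finitely many values. When $Y$ is integer valued, and $V$ is any random variable, we define
\[ \cH(Y) = \int_{\mathbb{R}} H(\one_{Y>t}) \, dt \quad \text{and} \quad \cH(Y \mid V) = \int_{\mathbb{R}} H(\one_{Y>t} \mid V) \, dt. \]
The indicator of an event of probability $\alpha$ has entropy at least $2\alpha(1-\alpha)$. Hence, if $Y'$ is an independent copy of $Y$, then
\begin{equation} \label{spread}
\E|Y-Y'| = 2\int_{\mathbb{R}} \PP(Y>t) \PP(Y \leq t) \, dt \leq \cH(Y).
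\end{equation}
Given $Y+Z=v$, the events $Z>t$ and $Y \geq v-t$ are complementary. Integrating over $t$ and averaging over $v$, we find that
\begin{equation} \label{sym}
\cH(Z \mid Y+Z) = \cH(Y \mid Y+Z) \leq \cH(Y).
\end{equation}
Our first lemma improves \eqref{sym} when $Z$ is rarely large.

\begin{lemma} \label{onedim}
Let $0<\gamma \leq 1/2$, $\lambda \geq 3$ and $z \geq 0$. Let $Y,Z$ be independent integer valued random variables with $\PP(|Z|>z) \leq \gamma$. Then
\[ \cH(Y \mid Y+Z) \ll \frac{z}{\gamma} + \frac{\log \lambda}{\log(1/\gamma)} \cH(Y) + \frac{\cH(Z)}{\lambda}. \]
\end{lemma}

\begin{proof}
Translate $Y$ so that $0$ is a median. Since we may replace $(Y,Z)$ by $(-Y,-Z)$, it is enough to bound the integral of $H(\one_{Y>t} \mid \one_{Y+Z>t})$ over $t>0$. The range $t \leq 4z/\gamma$ contributes $O(z/\gamma)$. The rest is covered by the intervals $[L,2L]$, where $L$ runs over the integer powers of $2$ with $L \geq 2z/\gamma$. We restrict $t$ to these intervals.

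We use two auxiliary functions. The function $\xi(x) = x(1+\log(1/x))$ is increasing and concave on $[0,1]$, and satisfies $\xi(xy) \leq \xi(x)\xi(y)$. The function
\[ \psi(a,b) = a\log(1+b/a) + b\log(1+a/b) \]
is symmetric and homogeneous of degree one. It is increasing and subadditive in each variable, and $\psi(1,x) \leq 2\xi(x)$ for $0 \leq x \leq 1$. Put $F(t) = \PP(Y>t)$. As $F(t) \leq 1/2$ for $t \geq 0$, we have
\begin{equation} \label{xiF}
\int_0^\infty \xi(F(t)) \, dt \leq 2\cH(Y).
\end{equation}

Let $g(t) = \PP(Z>t/2) \leq \gamma$ and $E(t) = \PP(|Y-t| \leq z) + \gamma F(t/2) \leq 1$. By independence,
\[ \PP(Y>t \geq Y+Z) \leq E(t) \quad \text{and} \quad \PP(Y \leq t < Y+Z) \leq g(t)+E(t). \]
For the second bound, note that if $Z \leq t/2$ then $Y>t/2$, and either $Z>z$ or $|Y-t| \leq z$. Conditioning on whether $Y+Z>t$, we deduce that
\begin{equation} \label{split}
H(\one_{Y>t} \mid \one_{Y+Z>t}) \leq \psi(F,g+E) + \psi(E,1) \leq \psi(F,g) + 4\xi(E).
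\end{equation}

The mean of $E$ on $[L,2L]$ is at most $(2z/L+\gamma)F(L/2) \leq 2\gamma F(L/2)$. Jensen's inequality gives
\[ \int_L^{2L} \xi(E(t)) \, dt \leq L \, \xi(2\gamma) \, \xi(F(L/2)) \leq 4\xi(2\gamma) \int_{L/4}^{L/2} \xi(F(t)) \, dt. \]
By \eqref{xiF}, the last term of \eqref{split} contributes $O(\cH(Y)/\log(1/\gamma))$ in total.

It remains to treat $\psi(F,g)$. If $F \geq \gamma^{1/2}$, then $g \leq \gamma^{1/2}F$, and so
\[ \psi(F,g) \leq 2F\xi(\gamma^{1/2}) \ll \xi(F)/\log(1/\gamma). \]
If $F<\gamma^{1/2}$, then $F \leq 2\xi(F)/\log(1/\gamma)$, and so
\[ \psi(F,g) \leq F\log(1+g/F)+F \leq F(1+\log\lambda) + \frac{g}{\lambda} \ll \frac{\log\lambda}{\log(1/\gamma)} \xi(F) + \frac{g}{\lambda}. \]
The lemma now follows from \eqref{xiF} and the bound $\int_{2z}^\infty g(t) \, dt \leq 2\cH(Z)$.
\end{proof}

We now pass to many coordinates. It is essential that the next bound does not depend on the number of primes involved.

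\begin{Proposition} \label{decode}
Let $0<\gamma \leq 1/2$ and $\lambda \geq 3$, and suppose that $\eta = \log\lambda/\log(1/\gamma)$ is at most $1$. Let $Y,Z$ be independent random elements of $\cV$, and let $z \in \cV$ have non-negative coordinates with
\[ \PP(|Z_p|>z_p) \leq \gamma^2 \quad \text{for every } p. \]
Let $r \geq (\|z\|+1)/(\gamma\eta^2)$. Suppose that $Y$ takes at most $N$ values, where $N \geq 2$, and that each of these lies within distance $r$ of at most $D$ of them. Then
\[ H(Y \mid Y+Z) \leq \log D + O(\eta\log N + H(Z)/\lambda + 1). \]
\end{Proposition}

\begin{proof}
Fix a finite, non-empty set $P$ of primes outside which $Y$ and $Z$ vanish. Give $\Omega = P \times [-L,L]$ the measure $(\log p) \, dt$, and let $\Lambda$ be its total mass. We take $L$ so large that $\Lambda \geq r$ and that all coordinates of $Y$ and $Z$ lie in $(-L,L)$. For $\omega = (p,t) \in \Omega$, write $Y(\omega) = \one_{Y_p>t}$ and $Z(\omega) = \one_{Z_p>t}$.

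Put $k = \lceil \Lambda (\log N)/(\eta r) \rceil$, and choose $\omega_1, \dots, \omega_{k+1}$ from the normalised measure on $\Omega$, independently of each other and of $Y,Z$. Let
\[ \mathbf{Y}_j = (Y(\omega_1), \dots, Y(\omega_j)) \quad \text{and} \quad \mathbf{Z}_j = (Z(\omega_1), \dots, Z(\omega_j)). \]
All entropies below are also conditioned on $\omega_1, \dots, \omega_{k+1}$; this does not alter $H(Y \mid Y+Z)$. Averaging over $\omega_j$, we have
\[ a_j := H(Y(\omega_j) \mid \mathbf{Y}_{j-1}) = \frac{1}{\Lambda} \sum_{p \in P} \cH(Y_p \mid \mathbf{Y}_{j-1}) \log p. \]
Define $b_j$ in the same way with $Z$ in place of $Y$. The sequence $a_j$ is non-increasing, and the chain rule gives $\sum_j a_j \leq \log N$ and $\sum_j b_j \leq H(Z)$.

We first show that $Y+Z$ nearly determines $\mathbf{Y}_k$. Fix $j$, $p$ and $\omega_1, \dots, \omega_{j-1}$. The variables $Y$ and $Z$ remain independent given $\mathbf{Y}_{j-1}$ and $\mathbf{Z}_{j-1}$. By Markov's inequality, the event
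\[ \PP(|Z_p|>z_p \mid \mathbf{Z}_{j-1}) > \gamma \]
has probability at most $\gamma$, and it is independent of $\mathbf{Y}_{j-1}$. On this event we apply \eqref{sym} to the conditional laws of $Y_p$ and $Z_p$. Off this event we apply the identity in \eqref{sym} together with Lemma \ref{onedim}. Averaging, we obtain
\[ H(Y(\omega_j), Z(\omega_j) \mid Y+Z, \mathbf{Y}_{j-1}, \mathbf{Z}_{j-1}) \ll \frac{\|z\|}{\gamma\Lambda} + (\eta+\gamma)a_j + \frac{b_j}{\lambda}. \]
Here $\gamma \ll \eta$ and $k\|z\|/(\gamma\Lambda) \leq k\eta^2 r/\Lambda \leq \eta\log N+1$. Summing over $j \leq k$ gives
\begin{equation} \label{cheap}
H(\mathbf{Y}_k \mid Y+Z) \ll \eta\log N + H(Z)/\lambda + 1.
\end{equation}

We next show that $\mathbf{Y}_k$ nearly determines $Y$. Let $Y'$ be a conditionally independent copy of $Y$, given $\mathbf{Y}_k$ and the $\omega_j$. By \eqref{spread},
\[ \E\|Y-Y'\| \leq \Lambda a_{k+1} \leq \Lambda (\log N)/k \leq \eta r. \]
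Thus $\|Y-Y'\|>r$ with probability at most $\eta$. Conditioning on whether this happens, we get
\[ H(Y \mid \mathbf{Y}_k) \leq H(Y \mid Y') \leq \log 2 + \log D + \eta\log N. \]
Adding this to \eqref{cheap} proves the proposition.
\end{proof}

\section{Popular primes and a gap principle}

We write each $x \in \Q$ in lowest terms as $a/b$ with $b>0$. For a binary form $R$ we put $R(x) = R(a,b)$, and for $x' = a'/b'$ we put $x \wedge x' = ab'-a'b$.

\begin{lemma} \label{roots}
Let $R$ be a primitive, non-constant integer binary form of degree at most $n$, and let $p$ be a prime. Then $\Q$ can be partitioned into at most $n$ classes such that any $x,x'$ in the same class satisfy
\[ n \, \nu_p(x \wedge x') \geq \min\{\nu_p(R(x)), \nu_p(R(x'))\}. \]
\end{lemma}

\begin{proof}
By Gauss's lemma, $R$ factors over $\overline{\Q}_p$ into linear forms $\ell(x) = \alpha a+\beta b$ with $\min\{\nu_p(\alpha), \nu_p(\beta)\} = 0$. Assign to each $x$ a factor $\ell$ for which $\nu_p(\ell(x))$ is largest, so that $\nu_p(\ell(x)) \geq \nu_p(R(x))/n$. The claim follows from the identities
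\[ \alpha (x \wedge x') = b'\ell(x) - b\ell(x') \quad \text{and} \quad \beta (x \wedge x') = a\ell(x') - a'\ell(x). \qedhere \]
\end{proof}

Let $A$ and $\mathcal{F} = \{f_1, \dots, f_M\}$ be as in Theorem \ref{main} or Theorem \ref{rat}. Multiplying $f_i$ by a non-zero constant does not change the size of any product set. We may therefore write $f_i = F_i/G_i$, where $F_i,G_i$ are coprime primitive integer forms of degree $\deg f_i$. In the setting of Theorem \ref{rat} we put $R_i = F_iG_i$. In that of Theorem \ref{main} we have $G_i(x)=1$ on $A$, and we put $R_i = F_i$.

In both cases the forms $R_i$ are primitive, pairwise coprime and of degree at most $2d$, and $R_i(x) = F_i(x)G_i(x)$ for $x \in A$. We delete from $A$ the at most $2dM$ zeros of these forms, and we put $N=|A|$. Then
\begin{equation} \label{dom}
|\nu_p(f_i(x))| \leq \nu_p(R_i(x)) \qquad (x \in A).
\end{equation}
Let $\Delta \geq 1$ be the absolute value of the product of the resultants of the pairs $R_i,R_j$ with $i<j$. Then $\log\Delta \ll_{d,M} \log 2T$, and
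\begin{equation} \label{res}
\min\{\nu_p(R_i(x)), \nu_p(R_j(x))\} \leq \nu_p(\Delta) \qquad (i \neq j).
\end{equation}

Fix $0<\delta<1$. For $B \subseteq A$, let $e_{j,p}(B)$ be the least integer $e \geq 0$ such that fewer than $\delta N$ elements $x \in B$ satisfy $\nu_p(R_j(x))>e$. We define
\[ w_j(B) = \sum_p e_{j,p}(B) \log p \quad \text{and} \quad W(B) = \min_{1 \leq i \leq M} \sum_{j \neq i} w_j(B). \]
Thus $w_j(B)$ is the weight of the prime powers that are popular for $f_j$. We also equip $A$ with the pseudometrics
\[ \rho_i(x,x') = \|\nu(f_i(x)) - \nu(f_i(x'))\|. \]
The gap principle says that crowding in a single $\rho_i$ bounds the sum of all the other weights.

\begin{Proposition} \label{gap}
Let $1 \leq i \leq M$, let $r \geq 0$ and let $D = 8d^3/\delta^2$. Suppose that every element of $B \subseteq A$ has more than $D$ elements of $A$ within $\rho_i$-distance $r$. Then
\[ W(B) \leq 16d^3\delta^{-2}(4r+1) + 4dM\log\Delta. \]
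\end{Proposition}

\begin{proof}
Choose a maximal set of points of $B$ whose closed balls of radius $r$ in $A$ are pairwise disjoint. There are at most $N/D$ such points, and every element of $B$ lies within $2r$ of one of them. So $B$ can be partitioned into at most $N/D$ cells of diameter at most $4r$. Call an ordered pair $(x,x')$ \emph{admissible} if $x,x'$ lie in the same cell $C$ and $f_i(x) \neq f_i(x')$, and give it the mass $1/|C|$. The total mass of the admissible pairs is at most $N$.

Write $e_{j,p} = e_{j,p}(B)$ and $\theta = \delta/(2d)$. Let $\mathcal{P}$ be the set of pairs $(j,p)$ with $j \neq i$ and $e_{j,p}>4d\nu_p(\Delta)$. For each of these, Lemma \ref{roots} gives a set $S_{j,p} \subseteq B$ with $|S_{j,p}| \geq \theta N$ such that
\[ \nu_p(R_j(x)) \geq e_{j,p} \quad \text{and} \quad \nu_p(x \wedge x') \geq e_{j,p}/(2d) \qquad (x,x' \in S_{j,p}). \]
Let $n_C = |S_{j,p} \cap C|$. As $f_i$ takes each value at most $d$ times, the Cauchy--Schwarz inequality shows that the admissible pairs in $S_{j,p}^2$ have mass at least
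\begin{equation} \label{mass}
\sum_C \frac{n_C(n_C-d)}{|C|} \geq \frac{|S_{j,p}|^2}{N} - \frac{dN}{D} \geq \frac{\theta^2N}{2}.
\end{equation}

Now fix an admissible pair $(x,x')$ and write $f_i(x)/f_i(x') = \alpha/\beta$ in lowest terms. Then $\alpha \neq \beta$ and $\log|\alpha\beta| \leq 4r$, so that $\log|\alpha-\beta| \leq 4r+1$. Moreover,
\[ \frac{\alpha-\beta}{\beta} = \frac{F_i(x)G_i(x') - F_i(x')G_i(x)}{G_i(x)F_i(x')}, \]
and the numerator on the right is divisible by $x \wedge x'$. Suppose that $x,x' \in S_{j,p}$. By \eqref{res}, both $\nu_p(R_i(x))$ and $\nu_p(R_i(x'))$ are at most $\nu_p(\Delta)$. Therefore
\[ \nu_p(\alpha-\beta) \geq e_{j,p}/(2d) - 2\nu_p(\Delta). \]
Also by \eqref{res}, for each $p$ there is at most one $j$ with $x \in S_{j,p}$. It follows that
\[ \sum_{\substack{(j,p) \in \mathcal{P} \\ x,x' \in S_{j,p}}} \big(e_{j,p} - 4d\nu_p(\Delta)\big) \log p \leq 2d(4r+1). \]
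We sum this over all admissible pairs, weighted by their masses, and use \eqref{mass} to get
\[ \sum_{(j,p) \in \mathcal{P}} \big(e_{j,p} - 4d\nu_p(\Delta)\big) \log p \leq 4d\theta^{-2}(4r+1). \]
The left side is at least $\sum_{j \neq i} w_j(B) - 4dM\log\Delta$, which finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rat}}

Let $c_0>0$ be a sufficiently small absolute constant, and set
\[ \eta = c_0\varepsilon, \quad \lambda = \frac{s}{\eta}, \quad \gamma = \lambda^{-1/\eta}, \quad \delta = \frac{\gamma^2}{s^2}, \quad K = \Big\lceil \frac{128d^3s}{\delta^2\gamma\eta^2} \Big\rceil. \]
Then $\eta = \log\lambda/\log(1/\gamma)$, as in Proposition \ref{decode}. We will prove both theorems with $m = s^2K$, which is at most $d^3(s/\varepsilon)^{O(1/\varepsilon)}$.

We first assume that $M = |\mathcal{F}| \leq s(sK+1)$, and we show that $sK$ exceptions suffice in this case. We use the notation of \S4. Only $O_{d,s,\varepsilon}(1)$ elements were deleted from $A$, so we may assume that $N \geq 2$ and prove \eqref{goal} with $N$ in place of $|A|$.

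Put $A_s = A$. For $k = s, \dots, 2$ in turn, let $A_{k-1}$ minimise $W$ among the subsets of $A_k$ with at least $(k-1)N/s$ elements. Call an index $i$ \emph{exceptional} if
\[ w_i(A_k) > W(A_k)/K \quad \text{for some } 1 \leq k < s. \]
Since $W(A_k)$ is the sum of all but one of the numbers $w_i(A_k)$, each $k$ accounts for at most $K$ indices. Hence there are at most $sK$ exceptional indices.

Fix indices $i_1, \dots, i_s$ that are not exceptional. We will choose sets $B_k \subseteq A_k$ with $|B_k| \geq N/s$, starting with $B_1 = A_1$. Given these, let $X_1, \dots, X_s$ be independent, with $X_k$ uniform on $B_k$, and put $Y_k = \nu(f_{i_k}(X_k))$. We claim that $B_2, \dots, B_s$ can be chosen successively so that
\begin{equation} \label{claim}
H(Y_k \mid Y_1+\dots+Y_k) \leq O(\eta\log N) + \frac{\tau}{s}\log T + O_{d,s,\varepsilon,\tau}(1).
\end{equation}

Fix $2 \leq k \leq s$, and write
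\[ Z = Y_1+\dots+Y_{k-1}, \qquad z_p = \sum_{l<k} e_{i_l,p}(A_{k-1}), \qquad W = W(A_{k-1}). \]
For $l<k$ we have $B_l \subseteq A_{k-1}$ and $|B_l| \geq N/s$. So \eqref{dom} and the union bound give
\[ \PP(|Z_p|>z_p) \leq s^2\delta = \gamma^2. \]
We also have $H(Z)/\lambda \leq \eta\log N$. As no $i_l$ is exceptional, $\|z\| \leq sW/K$. We distinguish two cases according to how $W$ compares with
\[ W_0 = 16d^3\delta^{-2}\Big(\frac{4}{\gamma\eta^2}+1\Big) + 4dM\log\Delta \ll_{d,s,\varepsilon} \log 2T. \]

Suppose first that $W>2W_0$. Let $r = (sW/K+1)/(\gamma\eta^2)$ and $D = 8d^3/\delta^2$. Let $B$ be the set of elements of $A_k$ that have more than $D$ elements of $A$ within $\rho_{i_k}$-distance $r$. By Proposition \ref{gap} and the choice of $K$,
\[ W(B) \leq W/2 + W_0 < W(A_{k-1}). \]
The minimality of $A_{k-1}$ now forces $|B|<(k-1)N/s$. Thus $B_k = A_k \setminus B$ has at least $N/s$ elements. With this choice, each value of $Y_k$ lies within distance $r$ of at most $D$ values of $Y_k$, and Proposition \ref{decode} gives \eqref{claim}.

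Suppose next that $W \leq 2W_0$, and take $B_k = A_k$. Define $Z^*$ by setting $Z^*_p = Z_p$ if $|Z_p| \leq z_p$, and $Z^*_p = 0$ otherwise. Then $Z^*$ takes at most $\prod_p (2z_p+1)$ values. This is the number of divisors of the integer $\exp(2\|z\|) \leq (2T)^{O_{d,s,\varepsilon}(1)}$, and so the divisor bound gives
\[ H(Z^*) \leq \frac{\tau}{s}\log T + O_{d,s,\varepsilon,\tau}(1). \]
The variable $Z-Z^*$ is a function of $Z$, and each of its coordinates is non-zero with probability at most $\gamma^2$. We may therefore apply Proposition \ref{decode} to $Y_k$ and $Z-Z^*$, with the zero vector as threshold and with $r = 1/(\gamma\eta^2)$. A ball of this radius in $\cV$ has $O_{s,\varepsilon}(1)$ elements, so we can take $D = O_{s,\varepsilon}(1)$. Since
\[ H(Y_k \mid Y_k+Z) \leq H(Z^*) + H(Y_k \mid Y_k+Z-Z^*), \]
we obtain \eqref{claim} in this case too.

Each value of $Y_k$ arises from at most $2d$ values of $X_k$, so $H(Y_k) \geq \log(N/2ds)$. By independence,
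\[ H(Y_1+\dots+Y_k) - H(Y_1+\dots+Y_{k-1}) = H(Y_k) - H(Y_k \mid Y_1+\dots+Y_k). \]
The sum $Y_1+\dots+Y_s$ is a function of the product $f_{i_1}(X_1) \cdots f_{i_s}(X_s)$. Summing over $k$ and using \eqref{claim}, we conclude that
\[ \log|f_{i_1}(A) \cdots f_{i_s}(A)| \geq (1-O(\eta)) s\log N - \tau\log T - O_{d,s,\varepsilon,\tau}(1). \]
This is \eqref{goal}, provided that $c_0$ is small enough.

Finally, let $\mathcal{F}$ have any size. Call an $s$-tuple from $\mathcal{F}$ \emph{bad} if it violates \eqref{goal} with the implied constant just obtained. There cannot be $sK+1$ bad tuples no two of which share a member. Indeed, their members would form a family of size at most $s(sK+1)$, and one of the tuples would avoid the at most $sK$ exceptions for that family. Take a maximal collection of pairwise disjoint bad tuples, and let $\mathcal{E}$ be the set of their members. Then $|\mathcal{E}| \leq s^2K$, and every bad tuple meets $\mathcal{E}$. This proves Theorems \ref{main} and \ref{rat}. \qed

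\section{Proof of Theorem \ref{unlike}}

With only $s$ polynomials available, the noise is not sparse enough for the argument of \S5. We show instead that $O_d(\log s)$ independent noisy observations of one element reveal a positive proportion of its entropy.

We may assume that the $\varphi_i$ are primitive and that $|A|$ is large in terms of them. We may also assume that $s \geq C_0d^4$ for a large absolute constant $C_0$, since otherwise the claimed exponent is at most $1$ when $c$ is small. Let $\Delta$ be as in \S4, for the family $\varphi_1, \dots, \varphi_s$.

Discard the elements of $A$ with $|x|<|A|/8$, and group the others according to the dyadic interval containing $\log|x|$. Suppose that there are at least $|A|^{1/2}/2$ non-empty groups. We can then select $\gg_{d,s} |A|^{1/2}$ elements along which $\log|x|$ grows by a factor greater than $4ds$ at each step. Split them into $s$ consecutive blocks of nearly equal size. The products $\varphi_1(x_1) \cdots \varphi_s(x_s)$, with $x_i$ in the $i$th block, are distinct. Indeed, suppose that two tuples give the same product, that $i$ is the last index at which they differ, and that $|x_i|>|x_i'|$. Then
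\[ |x_i|^{1/2} \leq |\varphi_i(x_i)| \leq \prod_{l \leq i} |\varphi_l(x_l')| \leq |x_i'|^{2ds}, \]
which is impossible. So there are $\gg_{d,s} |A|^{s/2}$ products, and we are done.

We may therefore assume that some group $B$ has $|B| \geq |A|^{1/2}$. For some $h$ that is large in terms of the polynomials, all distinct $x,x' \in B$ and all $i$ satisfy
\begin{equation} \label{size}
h/2 \leq \log|\varphi_i(x)| \leq 3dh \quad \text{and} \quad \log|x-x'| \leq 3h.
\end{equation}
Let $X_1, \dots, X_s$ be independent and uniform on $B$, and put $V_i = \nu(\varphi_i(X_i))$. These vectors have non-negative coordinates.

We begin by choosing a subproduct in which many factors stand out from the noise. Write
\[ \mu_i(p) = \E V_{i,p}, \quad \pi_i(p) = \PP(V_{i,p}>\nu_p(\Delta)), \quad c_{ij} = \sum_p \pi_i(p)\mu_j(p)\log p. \]
By \eqref{res} we have $\sum_i \pi_i(p) \leq 1$, and so $\sum_{i,j} c_{ij} \leq 3dhs$. Let $n = \lfloor s/(200d) \rfloor$. Averaging over subsets, we find $J \subseteq \{1, \dots, s\}$ with $|J|=n$ and
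\[ \sum_{i,j \in J, \ i \neq j} c_{ij} \leq (n/s)^2 \cdot 3dhs \leq 3hn/200. \]
Thus at least $n/2$ indices $i \in J$ satisfy $\sum_{j \in J \setminus \{i\}} c_{ij} \leq 3h/100$, and we call these \emph{good}. Put $z_{i,p} = 2\sum_{j \in J \setminus \{i\}} \mu_j(p)$. For good $i$ we have
\[ \E\sum_p V_{i,p} \one_{V_{i,p} \leq 2z_{i,p}} \log p \leq \log\Delta + 4\sum_{j \in J \setminus \{i\}} c_{ij} \leq h/4, \]
and hence, by \eqref{size},
\begin{equation} \label{visible}
\E\sum_p V_{i,p} \one_{V_{i,p}>2z_{i,p}} \log p \geq h/4.
\end{equation}

Let $S = \sum_{j \in J} V_j$. Fixing non-zero values for the factors outside $J$ shows that $H(S) \leq \log|\varphi_1(A) \cdots \varphi_s(A)|$. By independence, $\sum_{i \in J} I(X_i;S) \leq H(S)$. Put $k = 1152d^3$, so that $k \leq n/4$. There is then a set $J'$ of $k$ good indices, each satisfying $I(X_i;S) \leq 4H(S)/n$.

Let $X$ be uniform on $B$, and let $L = \lceil \log s/\log 2 \rceil+1$. For $i \in J'$ and $1 \leq l \leq L$, let $Z^{i,l}$ have the law of $S-V_i$, all these variables being independent of each other and of $X$. Let $\mathcal{O}$ be the tuple of all the observations $\nu(\varphi_i(X))+Z^{i,l}$. They are conditionally independent given $X$, so
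\begin{equation} \label{upper}
I(X;\mathcal{O}) \leq 4kLH(S)/n.
\end{equation}
It remains to bound $I(X;\mathcal{O})$ from below.

Fix $i \in J'$, and abbreviate $V_p = \nu_p(\varphi_i(X))$, $z_p = z_{i,p}$ and $M_p = \min_l Z^{i,l}_p$. Put $U_p = V_p+M_p$ if this exceeds $2z_p$, and $U_p=0$ otherwise. The vector $U$ is determined by $\mathcal{O}$, and
\[ V_p \one_{V_p>2z_p} \leq U_p \leq 2V_p + M_p \one_{M_p>z_p}. \]
Markov's inequality gives $\PP(Z^{i,l}_p>z_p) \leq 1/2$, whence
\[ \E M_p \one_{M_p>z_p} \leq 2^{1-L} \, \E Z^{i,1}_p \leq \E Z^{i,1}_p/s. \]
By \eqref{size}, it follows that $\E\|U\| \leq 9dh$. For integers $t \geq 1$, let $q_{p,t} = \PP(V_p \geq t \mid \mathcal{O})$. By \eqref{visible},
\[ \E\sum_p \sum_{1 \leq t \leq U_p} q_{p,t} \log p = \E\sum_p \min\{V_p,U_p\} \log p \geq h/4, \]
and so the Cauchy--Schwarz inequality gives
\begin{equation} \label{sq}
\E\sum_p \sum_{t \geq 1} q_{p,t}^2 \log p \geq \frac{(h/4)^2}{9dh} = \frac{h}{144d}.
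\end{equation}

Let $X'$ be a conditionally independent copy of $X$ given $\mathcal{O}$, and define
\[ \sigma_{i,p} = \min\{\nu_p(\varphi_i(X)), \ \nu_p(\varphi_i(X')), \ d\,\nu_p(X-X')\}. \]
Splitting the event $V_p \geq t$ into the at most $d$ classes of Lemma \ref{roots}, we see that $\PP(\sigma_{i,p} \geq t \mid \mathcal{O}) \geq q_{p,t}^2/d$. By \eqref{sq}, the quantity $\Sigma = \sum_{i \in J'} \sum_p \sigma_{i,p} \log p$ therefore satisfies
\[ \E\Sigma \geq kh/(144d^2) = 8dh. \]
On the other hand, $\Sigma \leq 3dhk$ always. If $X \neq X'$, then \eqref{res} and \eqref{size} give the stronger bound
\[ \Sigma \leq d\log|X-X'| + k\log\Delta \leq 4dh. \]
Hence $\PP(X=X') \geq 1/k$. By Fano's inequality,
\[ H(X \mid \mathcal{O}) \leq H(X \mid X') \leq \log 2 + (1-1/k)\log|B|, \]
so that $I(X;\mathcal{O}) \geq (\log|B|)/k - \log 2$. Comparing this with \eqref{upper}, and recalling that $|A|$ is large, we obtain
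\[ \log|\varphi_1(A) \cdots \varphi_s(A)| \geq H(S) \gg \frac{n\log|A|}{k^2L} \gg \frac{s\log|A|}{d^7\log s}. \]
This proves Theorem \ref{unlike}. \qed

\end{document}
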